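\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ps}{ps}

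\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\numberwithin{equation}{section}

\title[Finite Generation of the Birman--Hilden Kernel]{Finite Generation of the Birman--Hilden Kernel in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a closed oriented manifold of dimension at least three, and consider the group of equivariant diffeomorphisms that are isotopic to the identity, up to equivariant isotopy.
Lucas proved that this group is not finitely generated if the free part of the quotient has three non-simply-connected summands and some codimension two fixed component is orientable and null-homologous with finite coefficients.
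We replace the second assumption by the weaker condition that removing the singular set changes the fundamental group.
In dimension three this holds for every non-free action, and we go on to determine exactly which actions give a finitely generated group.
We also show, by an example in dimension twelve, that a codimension two fixed set alone does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main question and result}
Throughout, $M$ is a closed oriented connected smooth manifold of dimension $n\geq 3$, and $G$ is a finite subgroup of the group $\Diff(M)$ of orientation-preserving diffeomorphisms.
Write $\Diff(M)^G$ for the centralizer of $G$, and put $\Gamma_G(M)=\pi_0(\Diff(M)^G)$ and $\Mod(M)=\pi_0(\Diff(M))$.
The difference between isotopy and equivariant isotopy is recorded by the kernel of the forgetful map
\[
\P_G:\Gamma_G(M)\rightarrow\Mod(M).
\]

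\begin{question}\label{ques:main}
For which actions is $\Ker(\P_G)$ finitely generated?
\end{question}

For surfaces of genus at least two the analogous kernel is trivial, by work of Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}.
Lucas showed that it is often infinite in dimension three \cite{L1}, and then gave the following criterion in all dimensions $n\geq3$ \cite{L2}.
Let $M^\circ\subseteq M$ be the set on which $G$ acts freely, and let $N=M^\circ/G$.
Suppose that $N$ is a connected sum of at least three non-simply-connected manifolds.
Suppose also that the fixed set of some element of $G$ has an orientable codimension $2$ component whose class in $H_{n-2}(M;\Z/\ell\Z)$ vanishes for some $\ell>1$.
Then $\Ker(\P_G)$ contains a virtual free product and is not finitely generated.

Our first result removes the assumptions on orientability and homology.
In their place we use the group
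\[
K=\Ker\big(\pi_1(M^\circ)\rightarrow\pi_1(M)\big),
\]
which is normally generated by meridians of the codimension $2$ fixed components.

\begin{mainTheorem}\label{thm:A}
Assume that $N$ is a connected sum of $k\geq3$ non-simply-connected manifolds, and that $K\neq1$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Ker(\P_G)$ contains a nonabelian free group, and
\item $\Ker(\P_G)$ is not finitely generated.
\end{enumerate}
If $n=3$, the condition $K\neq1$ holds whenever the action is not free.
\end{mainTheorem}

Lucas's homological hypothesis implies $K\neq1$ \cite[\S3.4]{L2}, so Theorem \ref{thm:A} contains his criterion.
Below we complement it with a full answer to Question \ref{ques:main} in dimension three (Theorem \ref{thm:B}), and with an example showing that the condition $K\neq1$ cannot be replaced by the existence of a codimension $2$ fixed component (Theorem \ref{thm:D}).

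\subsection{Example: Homologically essential fixed sets}
Let $Y$ be a closed oriented connected $(n-2)$-manifold, and let a nontrivial finite cyclic group act on $S^2\times Y$ by rotating $S^2$.
Form $M$ by taking the equivariant connected sum with two free orbits of closed oriented non-simply-connected manifolds.
Each fixed component meets a copy of $S^2$ once, so it is nonzero in homology modulo every $\ell$, and the criterion of \cite{L2} does not apply.
A meridian has infinite order in $\pi_1(M^\circ)$, so Theorem \ref{thm:A} does apply.

\subsection{The complete answer in dimension 3}\label{subsec:intro-3}
Let $E$ be the orbifold fundamental group of $M/G$.
In every dimension there is an exact sequence
\begin{equation}\label{eq:KE}
1\rightarrow K\rightarrow\pi_1(N)\xrightarrow{\ q\ }E\rightarrow1.
\end{equation}
Now let $n=3$, so that $N$ is the interior of a compact $3$-manifold $X$.
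If $X$ is irreducible, cut it along its JSJ tori.
By a \emph{Seifert piece} we mean a resulting component $V$ which is Seifert fibered over an orbifold of negative Euler characteristic.
If $h\in\pi_1(V)$ is the regular fiber, put
\[
\Delta_V=q(\pi_1(V))/\langle q(h)\rangle.
\]
We call $V$ a \emph{braiding piece} if
\begin{itemize}
\item $\Delta_V$ is infinite,
\item some boundary torus of $V$ has trivial image in $\Delta_V$, and
\item either a second boundary torus of $V$ has trivial image, or $\Delta_V$ has torsion.
\end{itemize}

\begin{mainTheorem}\label{thm:B}
Let $n=3$. If $G$ acts freely, then $\Ker(\P_G)$ is finite.
Otherwise, let $N=N_1\#\cdots\#N_k$ be the prime decomposition.
\begin{enumerate}[label=(\roman*)]
\item If $k\geq3$, then $\Ker(\P_G)$ is not finitely generated.
\item If $k=2$, then $\Ker(\P_G)$ is finitely generated if and only if $K\cap\pi_1(N_1)$ and $K\cap\pi_1(N_2)$ are both finitely generated.
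\item If $k=1$, then $\Ker(\P_G)$ is finitely generated if and only if $X$ has no braiding piece.
\end{enumerate}
\end{mainTheorem}

Lemma \ref{lem:small} translates the condition in (ii) into a statement about fixed points.

\subsection{Example: Branched covers of knots and links}
Let $M_{L,d}$ be the $d$-fold cyclic cover of $S^3$ branched over an oriented link $L$, with $G=\Z/d\Z$ and $d\geq2$.
The results of \cite{L2} treat links with at least three split summands.
Theorem \ref{thm:B} decides the remaining cases, and it shows that finite generation can fail even for a knot.

\begin{mainCorollary}\label{cor:C}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $L$ be the split union of two non-split links $L_1$ and $L_2$. For $M=M_{L,d}$, the group $\Ker(\P_G)$ is finitely generated if and only if $\pi_1(M_{L_1,d})$ and $\pi_1(M_{L_2,d})$ are both finite.
\item Let $L$ be the connected sum of two trefoils and the $(3,7)$ torus knot. For $M=M_{L,2}$, the group $\Ker(\P_G)$ is not finitely generated.
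\end{enumerate}
\end{mainCorollary}

\subsection{Sharpness of Theorem \ref{thm:A}}
The three-dimensional case suggests that the homological hypothesis in \cite{L2} could simply be deleted in every dimension. This is false.

\begin{mainTheorem}\label{thm:D}
For every $k\geq2$ there is an action of $G=\Z/3\Z$ on a closed oriented $12$-manifold $M$ such that the fixed set has an orientable codimension $2$ component, $N$ is a connected sum of $k$ non-simply-connected manifolds, and $\Ker(\P_G)$ is virtually polycyclic.
\end{mainTheorem}

For these actions $K=1$, and both conclusions of Theorem \ref{thm:A} fail.

\subsection{Proof idea}
We take two ideas from \cite{L2}: elements of the kernel come from sliding a summand along a meridian, and they should be detected in an infinite cover.
The invariant used there is the homology class swept out by a fixed component during an isotopy, and the homological hypothesis makes it independent of the isotopy.
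We argue with distances instead.
If $\Ker(\P_G)$ were finitely generated, then in the universal cover $\wt M$ its generators would be isotopic to the identity with tracks of length at most some $D$.
For a suitable part $R$ of the singular set, the whole group would then preserve, up to bounded homotopy in $\wt M\setminus R$, every line that stays more than $D$ away from $R$.
A slide along a long loop moves such a line.

For Theorem \ref{thm:B} we follow \cite{L1} in passing to the action on $E$.
The new phenomenon is that a braiding piece lets parts of the orbifold move around one another, as when one summand of a composite knot is pulled through another (see \cite{Bud}).
We detect these motions by winding numbers in the universal cover of a $2$-orbifold.

Theorem \ref{thm:D} needs an upper bound on the kernel, which we obtain from obstruction theory, surgery, and pseudoisotopy theory.
The last of these contributes an infinitely generated group, and we make its contribution finite by adding a summand $S^5\times S^7$.
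This step is modeled on the relation between pseudoisotopy and stable isotopy in dimension four, due to Quinn and Gabai (see \cite[\S2]{Gab}).

\subsection{Question: Two summands in higher dimensions}
We do not obtain a classification for $n\geq4$.
In particular, Corollary \ref{cor:two} gives only a partial answer to the following.

\begin{question}
If $n\geq4$, does Theorem \ref{thm:A}(ii) remain true for $k=2$?
\end{question}

\subsection{Outline}
Section \ref{sec:lifts} describes lifts and slides in the universal cover, and Section \ref{sec:A} proves Theorem \ref{thm:A}, apart from its last sentence, which is Lemma \ref{lem:meridian}.
Sections \ref{sec:three} through \ref{sec:B} concern dimension three and prove Theorem \ref{thm:B} and Corollary \ref{cor:C}.
Section \ref{sec:D} proves Theorem \ref{thm:D}.

We work in the smooth category and abbreviate $\K=\Ker(\P_G)$.
For a compact oriented manifold $Y$, we write $\Mod_\del(Y)$ for its orientation-preserving mapping class group relative to $\del Y$.

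\section{Lifts and Summand Slides}\label{sec:lifts}

In this section, we describe how a connected sum decomposition of $N$ appears in the universal cover of $M$. We then lift elements of $\K$ to that cover.

\subsection{The universal cover}
Fix a $G$-invariant Riemannian metric on $M$.
The group $E$ consists of all lifts of elements of $G$ to the universal cover $\wt M$, and it acts properly and cocompactly by isometries.
Call a point \emph{singular} if its stabilizer is nontrivial, and write $A^\circ$ for the set of nonsingular points of a subset $A$.
The singular set is a locally finite union of closed submanifolds of codimension at least $2$.
Thus $\wt M^\circ$ is a connected regular cover of $N$ with deck group $E$ and fundamental group $K$, which gives \eqref{eq:KE}.

Every ball in $\wt M$ lies in a compact submanifold, whose fundamental group is finitely generated. By cocompactness, we get:
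\begin{equation}\label{eq:uniform}
\parbox{0.85\textwidth}{for every $D$ there is a $D'$ such that each loop in $\wt M$ of diameter at most $D$ is null-homotopic in its $D'$-neighborhood.}
\end{equation}

\subsection{Sheets}
Suppose that disjoint separating spheres exhibit $N$ as $N_1\#\cdots\#N_k$.
Their lifts to $\wt M$ are spheres with trivial stabilizers.
These cut $\wt M$ into submanifolds with boundary, which we call \emph{sheets}.
Put $E_i=q(\pi_1(N_i))$ and $K_i=K\cap\pi_1(N_i)$.
Then $E_i$ is the stabilizer of a sheet $U_i$ lying over $N_i$, and $K_i=\pi_1(U_i^\circ)$.

\begin{lemma}\label{lem:sheets}
The graph dual to the sheets is a tree, and each sheet is simply connected. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $E=E_1*\cdots*E_k$, and $K$ is the free product of the groups $\pi_1(U^\circ)$ over all sheets $U$;
\item the singular set of $U_i$ is the union of the sets $\Fix(\gamma)$ with $1\neq\gamma\in E_i$;
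\item if $\pi_1(N_i)\neq1$, then $E_i\neq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence and the description of $K$ follow from van Kampen's theorem, applied to $\wt M$ and to $\wt M^\circ$.
The group $E$ acts on the dual tree with trivial edge stabilizers.
This gives the splitting of $E$, and it shows that a nontrivial element preserves at most one sheet, which gives (ii).
If $E_i=1$, then $U_i^\circ=U_i$ by (ii), so $\pi_1(N_i)=K_i=1$.
\end{proof}

For the rest of this section, assume that $N=N_1\#N_2$ along a sphere $\Sigma$, with $E_1$ infinite and $E_2\neq1$.
The next lemma is a version of the centrality argument of Birman--Hilden \cite{BH}.

\begin{lemma}\label{lem:lift}
Let $f\in\Diff(M)^G$ be isotopic to the identity. Then $f$ has a unique lift $\wt f$ to $\wt M$ that commutes with $E$. Every isotopy from the identity to $f$ lifts to an isotopy from the identity to $\wt f$.
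\end{lemma}
\begin{proof}
The finite index subgroup $\pi_1(M)\leq E$ contains nontrivial elements of two distinct conjugates of $E_1$.
Their centralizers lie in these conjugates, so $\pi_1(M)$ has trivial center.
Lifting an isotopy gives a lift $\wt f$ that commutes with $\pi_1(M)$, and there is only one such lift.
For $\gamma\in E$, the commutator $\wt f\gamma\wt f^{-1}\gamma^{-1}$ covers the identity of $M$ and commutes with $\pi_1(M)$. It is therefore trivial.
\end{proof}

\subsection{Slides}
We recall the summand slides of \cite[\S\S2--3]{L2}, choosing framings so that no sphere twists appear.
Fix a base point on $\Sigma$, and let $\delta$ be a based loop on the $N_1$ side that represents an element of $K_1$.
For each lift $x\in\wt M$ of the base point, the lift $\delta_x$ of $\delta$ at $x$ is a closed loop.

\begin{lemma}\label{lem:slide}
There is a diffeomorphism $f_\delta$ representing an element of $\K$ such that $\wt f_\delta$ preserves every sheet and is the identity on the sheets over $N_2$, and such that the following holds.
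If $U$ is a sheet over $N_1$ and $c$ is a path in $U^\circ$ between lifts $x$ and $y$ of the base point, then $\wt f_\delta(c)\simeq\delta_x^{-1}\cdot c\cdot\delta_y$ in $U^\circ$, relative to the endpoints.
\end{lemma}
\begin{proof}
Cap off the part of $M$ on the $N_1$ side with a free $G$-orbit of disks.
This gives a closed, possibly disconnected $G$-manifold $M_1$ with $M_1^\circ/G=N_1$.
Regard $\delta$ as based at the center of the capping disk of $N_1$.
Since sheets are simply connected, $\delta$ lifts to a null-homotopic loop in $M_1$.
Choose a loop of frames over this lift that is null-homotopic in the frame bundle $\Fr(M_1)$.
Drag the capping disk of $N_1$ along the projected loop of frames by a compactly supported isotopy, and lift this to an equivariant isotopy $h_t$ of $M_1$.
Then $h_1$ fixes all the capping disks pointwise.

The space of embeddings of these disks in $M_1$ is homotopy equivalent to the complement in $\Fr(M_1)^{|G|}$ of a subset of codimension $n\geq3$.
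So the loop of embeddings defined by $h_t$ is null-homotopic, and by isotopy extension $h_1$ is isotopic to the identity relative to the disks.
Extend $h_1$ and this last isotopy by the identity over the $N_2$ side.
We obtain $f_\delta$ together with an isotopy to the identity that is stationary on the $N_2$ side, which gives the assertions about sheets.
The formula for paths is read off from the lift of $h_t$ to the capped sheet $U$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section, we give a criterion for $\K$ not to be finitely generated. We apply it first to three summands and then to two.

\subsection{Lines far from the singular set}

\begin{proposition}\label{prop:criterion}
Let $N=N_1\#N_2$ with $\pi_1(N_2)\neq1$.
Let $R\subseteq U_1$ be a union of sets $\Fix(\gamma)$ with $1\neq\gamma\in E_1$, and put $W=\wt M\setminus R$.
Suppose there are an infinite index subgroup $H\leq E_1$ and a loop $\mu$ in $U_1^\circ$ such that
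\begin{enumerate}[label=(\alph*)]
\item $H$ preserves $R$ and acts on it cocompactly, and
\item $\mu$ is essential in $W$, but $s\mu$ is null-homotopic in $W$ for every $s\in E_1\setminus H$.
\end{enumerate}
Then $\K$ is not finitely generated.
\end{proposition}
\begin{proof}
The group $E_1$ is infinite and $E_2\neq1$, so Lemmas \ref{lem:lift} and \ref{lem:slide} apply.

\medskip\noindent\textbf{Step 1: An action on lines.}
A \emph{line} is a map $\lambda:\R\to W$ with $d(\lambda(t),R)\to\infty$ as $|t|\to\infty$.
Two lines are \emph{equivalent} if they are joined by a homotopy in $W$ whose tracks have uniformly bounded diameter in $\wt M$.

Let $f$ represent an element of $\K$.
The lift $\wt f$ commutes with $E$, so it preserves $R$ and moves points a bounded distance.
Hence it takes lines to lines and respects equivalence.
An equivariant isotopy of $f$ lifts to an isotopy with bounded tracks that commutes with $E$, and so preserves $W$.
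Therefore $\K$ acts on the set of equivalence classes of lines.

Suppose that $\K$ is finitely generated.
For each generator choose an ordinary isotopy from the identity, and let $D$ bound the lengths of all their tracks.
If a line has distance greater than $D$ from $R$, the lifted isotopies move it within $W$.
Its class is then fixed by each generator, and hence by all of $\K$.
We will contradict this.

\medskip\noindent\textbf{Step 2: A distant line.}
Let $\wt\Sigma=U_1\cap U_2$, and let $x\in\wt\Sigma$ lift the base point.
Choose a finite generating set $S$ of $E_1$ and, for each $a\in S$, a path $c_a$ in $U_1^\circ$ from $x$ to $ax$.
By (a) and properness, the elements $g\in E_1$ with $d(gx,R)$ below a given bound lie in finitely many cosets $Hg$.
We can therefore choose $g\in E_1$ so that the set $g(\wt\Sigma\cup c_a\cup a\wt\Sigma)$ has distance greater than $D$ from $R$ for all $a\in S$.
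Since $H\neq E_1$, there is an $a\in S$ with $s=gag^{-1}\notin H$.
The path $c=gc_a$ runs from $gx$ to $sgx$.

Choose based loops $u$ on the $N_2$ side and $v$ on the $N_1$ side with $q(u)\neq1\neq q(v)$.
Let $\xi$ be the lift at $x$ of the infinite concatenation $uvuv\cdots$.
It follows a geodesic ray in the dual tree leading away from $U_1$.
The distance between distinct lifts of $\Sigma$ has a positive lower bound, so the distance from $U_1$ tends to infinity along $\xi$.
Thus
\[
\lambda=(g\xi)^{-1}\cdot c\cdot(sg\xi)
\]
is a line.
Its two rays are separated from $R$ by the spheres $g\wt\Sigma$ and $sg\wt\Sigma$, so $\lambda$ has distance greater than $D$ from $R$.

\medskip\noindent\textbf{Step 3: A slide that moves it.}
Choose a loop $\delta'$ based at $gx$ that is freely homotopic to $\mu$ in $U_1^\circ$, and let $\delta$ be its image in $N$.
Each lift of $u$ or $v$ in the two rays of $\lambda$ lies in a sheet other than $U_1$.
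That sheet is simply connected and contained in $W$, so the lift is homotopic in $W$, relative to its endpoints, to its image under $\wt f_\delta$.
These homotopies can be chosen from two $E$-orbits, so their tracks are uniformly bounded.
By Lemma \ref{lem:slide}, the line $\wt f_\delta(\lambda)$ is equivalent to
\[
\lambda'=(g\xi)^{-1}\cdot\big((\delta')^{-1}\cdot c\cdot s\delta'\big)\cdot(sg\xi),
\]
parametrized so as to agree with $\lambda$ on the rays.

By Step 1, there is a homotopy in $W$ from $\lambda$ to $\lambda'$ with bounded tracks.
For large $t$, the tracks at $\pm t$ are loops of bounded diameter far from $R$.
They are null-homotopic in $W$ by \eqref{eq:uniform}.
Hence $c\simeq(\delta')^{-1}\cdot c\cdot s\delta'$ in $W$ relative to the endpoints, and so $\mu$ and $s\mu$ are freely homotopic in $W$.
This contradicts (b).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of parts (i) and (ii) of Theorem \ref{thm:A}]
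By grouping summands, we may assume that two spheres divide $N$ into a chain of three non-simply-connected summands.
Since $K\neq1$, Lemma \ref{lem:sheets} gives a sheet $U_0$ of this decomposition with $\pi_1(U_0^\circ)\neq1$.
Let $Q_0$ be the summand below $U_0$, let $Q_1$ be an adjacent summand, and write $N=N_1\#N_2$ with $N_1=Q_0\#Q_1$.
We may assume that $U_0\subseteq U_1$.
The stabilizer $H$ of $U_0$ is a factor in a nontrivial free splitting of $E_1$, so it has infinite index.

For (ii), let $R$ be the singular set of $U_0$, and let $\mu$ be an essential loop in $U_0^\circ$.
By van Kampen's theorem $\pi_1(\wt M\setminus R)=\pi_1(U_0^\circ)$, so $\mu$ is essential in $\wt M\setminus R$.
If $s\in E_1\setminus H$, then $s\mu$ lies in $sU_0$, which is simply connected and disjoint from $R$.
Thus Proposition \ref{prop:criterion} applies.

For (i), note that $U_1$ contains infinitely many translates of $U_0$.
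So $K_1=\pi_1(U_1^\circ)$ is a free product of infinitely many nontrivial groups, and it contains elements $\delta_1,\delta_2$ that generate a free group of rank two.
The slide $f_{\delta_i}$ acts on $\pi_1(N)=\pi_1(N_1)*\pi_1(N_2)$ by conjugating the first factor by $\delta_i$ and fixing the second.
An automorphism that preserves both factors is inner only if it is the identity, and $\pi_1(N_1)$ has trivial center.
Hence the images of $f_{\delta_1}$ and $f_{\delta_2}$ in $\Out(\pi_1(N))$ satisfy no nontrivial relation, and the same holds in $\K$.
\end{proof}

\subsection{Two summands}

\begin{corollary}\label{cor:two}
Let $N=N_1\#N_2$ with $\pi_1(N_2)\neq1$.
Suppose that $\gamma\in E_1$ has prime order and infinitely many conjugates in $E_1$, and that $\wt M\setminus\Fix(\gamma)$ is not simply connected.
Then $\K$ is not finitely generated.
\end{corollary}
\begin{proof}
Let $R=\Fix(\gamma)$, and let $H$ be the normalizer of $\langle\gamma\rangle$ in $E_1$.
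Then $H$ has infinite index, and it acts cocompactly on $R$ because $E_1$ acts properly and cocompactly on $U_1$.
By general position, some codimension $2$ component of $R$ has a meridian that is essential in $\wt M\setminus R$.
At a generic point $z$ of this component the stabilizer is a cyclic group of rotations of the normal plane.
Let $\mu$ bound a small normal disk whose only singular point is $z$.
For $s\in E_1$, the loop $s\mu$ is null-homotopic in $\wt M\setminus R$ unless $sz\in R$.
In that case $\gamma$ and $s\gamma s^{-1}$ are elements of the same order in the cyclic stabilizer of $sz$, so $s\in H$.
Now apply Proposition \ref{prop:criterion}.
\end{proof}

\section{Preliminaries in Dimension Three}\label{sec:three}

In Sections \ref{sec:three} through \ref{sec:B} we assume $n=3$.
In this section, we determine when $K$ is finitely generated, and we compare $\K$ with a subgroup of a $3$-manifold mapping class group.
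We use the Poincar\'e conjecture freely, as well as the fact that a non-free orientation-preserving smooth action of a finite group on $S^3$ is conjugate to a linear one \cite{BLP}.

\subsection{Meridians}

\begin{lemma}\label{lem:meridian}
If $\gamma\in E$ has prime order and has a fixed point, then $\wt M\setminus\Fix(\gamma)$ is not simply connected. In particular, $K\neq1$ if the action is not free.
\end{lemma}
\begin{proof}
Remove an invariant open tubular neighborhood of $\Fix(\gamma)$ and divide by the free action of $\langle\gamma\rangle$.
The boundary of the resulting $3$-manifold contains a meridional annulus whose core $m$ maps to a generator of $\langle\gamma\rangle$.
If the fundamental group of this manifold were finite, the loop theorem would show that $m$ bounds a disk, which is impossible.
The last assertion follows because $K$ surjects onto $\pi_1(\wt M\setminus\Fix(\gamma))$.
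\end{proof}

\begin{lemma}\label{lem:small}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K$ is finitely generated;
\item only finitely many elements of $E$ of prime order have fixed points;
\item the elements of $E$ with fixed points generate a finite group.
\end{enumerate}
If they hold, then $K$ is cyclic or $E$ is virtually cyclic (possibly finite).
\end{lemma}
\begin{proof}
Clearly (iii) implies (ii).
Assume (i), and choose a compact set $C\subseteq\wt M$ in which a finite set of generators of $K$ is null-homotopic.
Only finitely many elements of $E$ have a fixed point in $C$.
For any other $\gamma$, the surjection $K\to\pi_1(\wt M\setminus\Fix(\gamma))$ is trivial.
So Lemma \ref{lem:meridian} gives (ii).

Now assume (ii). The remaining assertions are clear if the action is free or $E$ is finite, so we exclude these cases.
A finite conjugation-invariant set of torsion elements generates a finite group (Dicman's lemma).
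So the elements in (ii) generate a finite normal subgroup $F\neq1$, and every singular point is fixed by a nontrivial element of $F$.

The orbifold $M/G$ can be cut along finitely many two-sided spherical suborbifolds into pieces that become irreducible when capped off, and irreducibility passes to universal covers \cite[Ch.~3]{BMP}.
Take such a system with as few components as possible, and lift it to $\wt M$.
Each capped piece of $\wt M$ is then either $S^3$ or contractible, and $E$ acts cocompactly on the dual tree.

Suppose that a piece has infinite stabilizer $E_v$. Then the capped piece $P$ is contractible, and $E_v$ is one-ended.
The subtree fixed by $F$ is nonempty and $E$-invariant, so it contains the unique vertex fixed by $E_v$. Thus $F\leq E_v$.
By Smith theory, the fixed set in $P$ of an element of $F$ of prime order is a line.
The centralizer of this element has finite index in $E_v$ and acts properly on the line, which contradicts one-endedness.

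Hence all capped pieces are $3$-spheres with finite stabilizers.
The tree has no leaves, since a leaf would be a ball with a linear action and its boundary could be dropped from the system.
By cocompactness the tree has no proper invariant subtree, and so $F$ acts trivially on it.
Thus $F$ acts linearly on each capped piece and fixes the center of every cap.
For each boundary sphere $S$ of a piece, the action on the capped piece is therefore the suspension of the action on $S$.
It follows that the inclusion of $S^\circ$ in the nonsingular part of the piece induces an isomorphism on $\pi_1$.
By van Kampen's theorem $K\cong\pi_1(S^\circ)$, which proves (i).
If $F$ is cyclic, then $K\cong\Z$.
If not, then $F$ has just two fixed points in each capped piece, so the tree is a line and $E$ is virtually cyclic.

Finally, suppose $1\neq\gamma\in E$ has a fixed point in some piece.
Its fixed set in the capped piece is the fixed circle of a power of $\gamma$ lying in $F$, so it contains the centers of all the caps.
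Thus $\gamma$ preserves the adjacent pieces and has fixed points in them.
By induction $\gamma$ lies in the kernel of the action on the tree. This kernel is finite, which proves (iii).
\end{proof}

\subsection{Reduction to the orbifold fundamental group}
Let $X$ be the complement in $M/G$ of an open regular neighborhood of the image of the singular set.
We identify $N$ with its interior.
Since $K$ is normally generated by curves in $\del X$, the group $\Mod_\del(X)$ acts on $E$ by outer automorphisms. Define
\[
\K'=\Ker\big(\Gamma_G(M)\to\Out(E)\big),\qquad
\calN(X)=\Ker\big(\Mod_\del(X)\to\Out(E)\big).
\]
The comparison of $\K$ with $\K'$ follows the approach of \cite{L1}.

\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The group $\K\cap\K'$ has finite index in both $\K$ and $\K'$.
\item If the action is free, then $\calN(X)$ and $\K$ are finite.
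\item If $\calN(X)$ is finitely generated, then so is $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a closed oriented $3$-manifold $Y$, the kernel of $\Mod(Y)\to\Out(\pi_1(Y))$ is generated by sphere twists and is finite; see \cite[Prop.~2.1]{HWahl} and \cite{Mc2}.
The image of $\K'$ in $\Out(\pi_1(M))$ lies in the image of $G$, so $\K'$ has finite image in $\Mod(M)$.
Conversely, an element of $\K$ has a lift that commutes with $\pi_1(M)$.
This lift induces an automorphism of $E$ that is trivial on $\pi_1(M)$ and on $G$.
Such automorphisms are classified, up to inner ones, by $H^1(G;Z(\pi_1(M)))$.
This group is finite, since the center of a closed $3$-manifold group is finitely generated. This proves (i).
For a free action $X$ is closed, $E=\pi_1(X)$, and $\Gamma_G(M)\to\Mod(X)$ has finite kernel. This gives (ii).

For (iii), we may assume the action is not free.
The singular set of $M$ consists of vertices (the points with non-cyclic stabilizer), edges, and circles.
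Let $\Gamma_0\leq\Gamma_G(M)$ be the finite index subgroup that preserves each of these with its orientation, and let $f$ represent an element of $\Gamma_0$.
At a vertex the rotation axes span the tangent space, and $Df$ scales each of them by a positive number. The set of such equivariant linear maps is convex.
Along an edge or circle, the normal derivative of $f$ takes values in the centralizer of a rotation in $\GL_2^+(\R)$, which retracts to $\SO(2)$.
So $f$ has a winding number along each edge and circle, and these define a homomorphism $w:\Gamma_0\to\Z^m$.

We can equivariantly isotope $f$ to be the identity near the vertices, and then on the whole singular set.
If $w(f)=0$, we can also make the normal derivative the identity.
By the uniqueness of invariant tubular neighborhoods \cite[\S VI.2]{Bre}, we can then make $f$ the identity on the regular neighborhood.
Hence $\Ker(w)$ is the image of the finite index subgroup $\mathcal L\leq\Mod_\del(X)$ of classes having an equivariant lift that fixes the preimage of $\del X$ pointwise.
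Now $\K'\cap\Ker(w)$ is the image of $\calN(X)\cap\mathcal L$, so it is finitely generated.
Therefore so are $\K'\cap\Gamma_0$, $\K'$, and $\K$.
\end{proof}

\section{The Irreducible Case}\label{sec:irreducible}

In this section, we assume that the action is not free and that $X$ is irreducible. We prove the following.

\begin{proposition}\label{prop:irreducible}
If $X$ has a braiding piece, then $\K'$ is not finitely generated. If it has none, then $\calN(X)$ is finitely generated.
\end{proposition}

In Section \ref{subsec:pieces} we isolate the contribution of the Seifert pieces.
In Section \ref{subsec:seifert} we study their lifts to $\wt M$, and in Sections \ref{subsec:winding} and \ref{subsec:fg} we prove the two assertions.

\subsection{Mapping class groups of the pieces}\label{subsec:pieces}
The JSJ tori of $X$ form a minimal system of incompressible tori cutting $X$ into atoroidal and Seifert fibered pieces. This system is unique up to isotopy \cite[Thm.~1.9]{Hat}.
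For a Seifert piece $V$, in the sense of Section \ref{subsec:intro-3}, let $\calO_V$ be the base orbifold, and let $\Mod(\calO_V)$ be the group of isotopy classes of its diffeomorphisms.
The fibration of $V$ is unique up to isotopy, and the resulting map
\[
\rho_V:\Mod_\del(V)\to\Mod(\calO_V)
\]
has finite index image and virtually polycyclic kernel \cite[\S25]{Joh}.
In particular, $\Mod_\del(V)$ is finitely generated.

\begin{lemma}\label{lem:pieces}
If a piece $Y$ is not a Seifert piece, then $\Mod_\del(Y)$ is virtually polycyclic. The product $\calM=\prod_Y\Mod_\del(Y)$ over all pieces has finite index image in $\Mod_\del(X)$.
\end{lemma}
\begin{proof}
The first assertion is standard for the solid torus, $T^2\times[0,1]$, and the twisted interval bundle over the Klein bottle.
The first two of these occur only when $Y=X$, and the third has finite $\Out(\pi_1(Y))$.

Any other $Y$ has, by Thurston's theorem, a geometrically finite hyperbolic structure whose cusps are its boundary tori.
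Let $\del_+Y\subseteq\del X$ be the rest of its boundary, and consider diffeomorphisms of $Y$ that fix $\del_+Y$ pointwise.
If $\del_+Y$ is empty, then by Mostow rigidity those in a finite index subgroup have a lift to the universal cover that commutes with $\pi_1(Y)$.
If $\del_+Y$ is nonempty, every lift restricts to a conformal map of the domain of discontinuity that normalizes $\pi_1(Y)$.
By Marden's isomorphism theorem \cite[Thm.~8.1]{Mar} such a map is a M\"obius transformation.
It agrees with a deck transformation on one component, and hence everywhere.
So some lift fixes the preimage of $\del_+Y$ pointwise and commutes with $\pi_1(Y)$.

For a diffeomorphism that fixes all of $\del Y$, the lift just found acts on each plane over a boundary torus by a peripheral deck transformation.
This defines a homomorphism from a finite index subgroup of $\Mod_\del(Y)$ to a product of copies of $\Z^2$, one for each torus.
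An element of its kernel is homotopic to the identity relative to $\del Y$ by asphericity, so it is trivial by Waldhausen's theorem \cite[Thm.~7.1]{W1}. This proves the first assertion.

A finite index subgroup of $\Mod_\del(X)$ preserves each JSJ torus and its sides.
It acts on the homology of each such torus through a finite group.
Indeed, this follows from the above unless both sides are Seifert pieces, and in that case two distinct fiber slopes are preserved.
A further finite index subgroup is thus represented by diffeomorphisms fixing the tori pointwise.
\end{proof}

Similarly, each element of a finite index subgroup $\K''\leq\K'$ has a representative whose induced map on $N$ preserves every Seifert piece $V$, together with its fibration and each of its boundary tori and exceptional fibers.
Here we shrink the pieces so that they are disjointly embedded in $N$.
We obtain homomorphisms $\K''\to\Mod(\calO_V)$, again denoted $\rho_V$.
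They are well defined because $\pi_1(V)$ is its own normalizer in $\pi_1(N)$ and $\Mod(\calO_V)$ embeds in $\Out(\pi_1^{\mathrm{orb}}(\calO_V))$.

\subsection{Lifts of a Seifert piece}\label{subsec:seifert}
Fix a Seifert piece $V$ with regular fiber $h$.
Let $\wt V\subseteq\wt M$ be the component of its preimage with stabilizer $E_V=q(\pi_1(V))$.
For a boundary torus $T$ of $V$, the image of $\pi_1(T)$ in $\Delta_V$ is cyclic; let $m_T\in\{1,2,\ldots,\infty\}$ be its order.
Form an orbifold $\overline\calO_V$ from $\calO_V$ by capping each boundary circle with $m_T<\infty$ by a disk whose center has order $m_T$.
We call the centers with $m_T=1$ \emph{marked points}.

\begin{lemma}\label{lem:base}
We have $\Delta_V=\pi_1^{\mathrm{orb}}(\overline\calO_V)$.
\end{lemma}
\begin{proof}
Each component of $\del\wt V$ separates $\wt M$.
So $\wt M$ maps to the space obtained from $\wt V$ by coning off each boundary component, by a map that is the identity on $\wt V$.
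This map is onto on $\pi_1$, and hence $\pi_1(\wt V)=\Ker(q|_{\pi_1(V)})$ is normally generated by loops in $\del\wt V$.
The lemma follows on dividing by $\langle h\rangle$.
\end{proof}

If $\Delta_V$ is infinite, the universal cover $\Omega$ of $\overline\calO_V$ is a surface whose interior is a plane, and $\Delta_V$ has torsion exactly when $\overline\calO_V$ has a cone point.
Thus $V$ is a braiding piece if and only if $\Delta_V$ is infinite and $\overline\calO_V$ has a marked point together with a second marked point or a cone point.

\begin{lemma}\label{lem:ends}
Suppose $m_T=1$. Then $q(h)$ has finite order, and each lift $\wt T\subseteq\del\wt V$ of $T$ is a torus.
If moreover $\Delta_V$ is infinite, then the side $A$ of $\wt T$ not containing $\wt V$ is noncompact; in particular, $\wt M$ has infinitely many ends.
\end{lemma}
\begin{proof}
The stabilizer of $\wt T$ is the cyclic group $C=\langle q(h)\rangle$.
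So the preimage of $T$ in $M$ is compressible.
By the equivariant loop theorem \cite{MY}, it has a compressing disk which each element of $G$ either preserves or moves off itself.
Since $T$ is incompressible in $N$, this disk meets the singular set.
A lift of the disk therefore has nontrivial finite stabilizer, and this stabilizer preserves a lift of $T$.
Hence $C$ is finite and nontrivial, and $\wt T$ is a torus.

Now let $\Delta_V$ be infinite, and suppose that $A$ is compact.
A fiber $\wt h$ of $\wt T$ is freely homotopic in $\wt V$, up to orientation, to all its $E_V$-translates.
These include loops arbitrarily far from $A$.
By \eqref{eq:uniform} and Dehn's lemma, $\wt h$ bounds an embedded disk outside $A$.
The union of $A$ with a neighborhood of this disk is bounded by a sphere in $\wt M$, so it is simply connected.
Thus the Dehn filling of $A$ along $\wt h$ is $S^3$.

The group $C$ rotates each fiber of $\wt T$, so its action on $A$ extends to $S^3$, fixing the core of the filling pointwise.
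This action is conjugate to a standard rotation. Hence $A$ is a solid torus on which $C$ acts freely.
Being compact, $A$ contains no lift of $V$.
So an element of $E$ with a fixed point in $A$ must preserve $A$, and must lie in $C$.
We conclude that $A\subseteq\wt M^\circ$, which contradicts the incompressibility of $T$ in $N$.
The assertion about ends follows because $A$ has infinitely many disjoint translates under $E_V$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose $\Delta_V$ is infinite, and let $f\in\K''$. Then $\rho_V(f)$, extended over the capping disks, has a lift $j_f$ to $\Omega$ that commutes with $\Delta_V$ and fixes every point lying over a marked point or a cone point.
\end{lemma}
\begin{proof}
Since $f\in\K'$, the induced map of $M/G$ has a lift $\wt f$ to $\wt M$ that commutes with $E$.
This lift moves points a bounded distance. We claim that it preserves $\wt V$.

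Suppose first that there is a marked point.
Let $A_1,A_2,\ldots$ be the regions cut off from $\wt V$ by the lifts of the tori with $m_T=1$.
By Lemma \ref{lem:ends} each $A_i$ is unbounded and has compact boundary, so $\wt f(A_i)$ meets $A_i$.
If $\wt f(\wt V)\neq\wt V$, then $\wt f(\wt V)$ is disjoint from $\wt V$ and meets at most one $A_i$; say it misses $A_1$ and $A_2$.
The connected set $A_1\cup\wt V\cup A_2$ then misses $\wt f(\wt V)$ but meets two of its complementary regions, which is absurd.
So $\wt f$ preserves $\wt V$, and hence each $A_i$.

Suppose next that there is no marked point and $\wt f(\wt V)\neq\wt V$.
The group $E_V$ preserves both of these sets, so it preserves the component of $\del\wt V$ that separates them.
Then $\Delta_V$ is infinite cyclic, and $\calO_V=\overline\calO_V$ is an annulus or a M\"obius band.
This contradicts $\chi(\calO_V)<0$ and proves the claim.

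The space of fibers of $\wt V$ is the preimage of $\calO_V$ in $\Omega$.
So $\wt f$ induces a lift $j_f$ that commutes with $\Delta_V$ and fixes the lifts of the marked points.
A lift of a cone point is the only fixed point of its stabilizer, so it is fixed as well.
\end{proof}

\subsection{Winding numbers}\label{subsec:winding}
We now prove the first assertion of Proposition \ref{prop:irreducible}.
Let $V$ be a braiding piece.
Choose a marked point $x$, and a point $y\neq x$ which is either marked or a cone point.
Fix a lift $\wt x\in\Omega$ of $x$, and let $\mathcal Y\subseteq\Omega$ be the infinite set of lifts of $y$.
The stabilizer of $\wt x$ is trivial, so $j_f$ is the only lift of $\rho_V(f)$ that fixes $\wt x$.
Thus $f\mapsto j_f$ is a homomorphism to the group of isotopy classes relative to $\{\wt x\}\cup\mathcal Y$.
Let $\K^+\leq\K''$ be the subgroup, of index at most two, on which $j_f$ preserves orientation.

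Identify the interior of $\Omega$ with $\C$.
For $f\in\K^+$, choose an isotopy $j_t$ of $\C$ from the identity to $j_f$.
For $z\in\mathcal Y$, let $\omega_f(z)$ be the winding number of the loop $t\mapsto j_t(\wt x)-j_t(z)$ about $0$.
Since $\Homeo^+(\C)\simeq\SO(2)$, a different isotopy changes $\omega_f$ by a constant function.
Winding numbers add under concatenation, so we get a homomorphism
\[
\omega:\K^+\to\Z^{\mathcal Y}/\{\text{constant functions}\}.
\]

We show that the image contains the indicator function of each $z\in\mathcal Y$.
Let $T$ be the torus corresponding to $x$.
Since $q(\pi_1(T))=\langle q(h)\rangle$, some simple curve in $T$ that meets the fiber once has trivial image under $q$.
Fill $T$ along this curve to get a Seifert manifold $V'$, in which the core of the filling is a regular fiber.
The map $q$ factors through $\pi_1(V')\to E_V$.

Choose a loop in $\Omega$ at $\wt x$ that winds once about $z$ and zero times about the other points of $\mathcal Y$.
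We may assume that it avoids the lifts of the cone points and of all capping disks other than the one at $x$.
Its projection lifts to a loop $\delta$ in $V'$ whose image in $E_V$ is a power of $q(h)$.
After multiplying $\delta$ by a power of the fiber, we may assume that this image is trivial.
Drag the filling solid torus along $\delta$ by a fiber-preserving isotopy of $V'$, supported away from the boundary and the exceptional fibers.
The projected loop preserves orientation, so we can arrange that the solid torus returns to itself by the identity.

Lift this isotopy to the regular $E_V$-cover of $V'$.
Since $\delta$ lifts to closed loops, its final map restricts to an $E_V$-equivariant diffeomorphism of $\wt V$ that fixes $\del\wt V$ pointwise.
Extend this equivariantly over the translates of $\wt V$, and by the identity elsewhere.
The result commutes with $E$ and descends to an element $f\in\K^+$.
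The isotopy of $V'$ induces an isotopy of $\Omega$ from the identity to $j_f$, which fixes $\mathcal Y$ and moves $\wt x$ along the chosen loop.
So $\omega_f$ is the indicator function of $z$.

Thus $\K^+$ surjects onto an abelian group of infinite rank.
It has finite index in $\K'$, so $\K'$ is not finitely generated.

\subsection{Finite generation}\label{subsec:fg}
We now prove the second assertion of Proposition \ref{prop:irreducible}.
Assume that there is no braiding piece.
We claim that $\rho_V(\K'')$ is finite for each Seifert piece $V$ with $E_V$ infinite. There are three cases.
\begin{itemize}
\item Suppose $\Delta_V$ is finite. Then $q(h)$ has infinite order, so by Lemma \ref{lem:ends} every boundary circle of $\calO_V$ gives a cone point of $\overline\calO_V$. This orbifold is a sphere with at most three cone points or a projective plane with at most one. Hence $\Mod(\calO_V)$ is itself finite.
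\item Suppose $\Delta_V$ is infinite and there is no marked point. By Lemma \ref{lem:rigid}, $\rho_V(\K'')$ embeds in the kernel of $\Mod(\overline\calO_V)\to\Out(\Delta_V)$. This kernel is finite by Baer's theorem for $2$-orbifolds \cite{MH,ZVC}.
\item Suppose $\Delta_V$ is infinite, and there is exactly one marked point $x$ and no cone point. By Lemma \ref{lem:rigid}, $\rho_V(\K'')$ embeds in the group of mapping classes of the pointed surface $(\overline\calO_V,x)$ that act trivially on $\pi_1(\overline\calO_V,x)$. This group is finite \cite{Eps}.
\end{itemize}

Write $\calM=\calM_1\times\calM_2$, where $\calM_1$ is the product over the Seifert pieces with $E_V$ finite.
Let $\calN_0\leq\calM$ be the preimage of $\calN(X)$.
If $E_V$ is finite, the elements of a finite index subgroup of $\Mod_\del(V)$ lift to $E_V$-equivariant diffeomorphisms of $\wt V$ that fix the boundary pointwise.
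These extend to $\wt M$ as above, so they act trivially on $E$.
Hence $\calN_0\cap\calM_1$ has finite index in $\calM_1$, and it is finitely generated.

A finite index subgroup of $\calN_0$ lifts to $\K''$.
By the claim and Section \ref{subsec:pieces}, the projection of $\calN_0$ to $\calM_2$ is therefore virtually polycyclic.
So $\calN_0$ is finitely generated.
By Lemma \ref{lem:pieces} its image has finite index in $\calN(X)$, which completes the proof of Proposition \ref{prop:irreducible}.

\section{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}}\label{sec:B}

In this section, we treat the case of two prime summands and assemble the three-dimensional results.

\subsection{Proof of Theorem \ref{thm:B}}
The free case is Lemma \ref{lem:reduction}(ii).
Part (i) follows from Theorem \ref{thm:A}, since no prime summand of $N$ is simply connected.
Part (iii) follows from Proposition \ref{prop:irreducible} and Lemma \ref{lem:reduction}.

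For part (ii), write $X=X_1\#X_2$.
Capping off the sheet $U_i$ gives the universal cover of a closed $3$-manifold with a finite group action.
For this action, the roles of $X$, $E$ and $K$ are played by $X_i$, $E_i$ and $K_i$.

Suppose that $K_1$, say, is not finitely generated.
By Lemma \ref{lem:small}, infinitely many elements of $E_1$ of prime order have fixed points.
By cocompactness they form finitely many conjugacy classes, so one of them has infinitely many conjugates.
Lemma \ref{lem:meridian} and Corollary \ref{cor:two} now show that $\K$ is not finitely generated.

Conversely, suppose that $K_1$ and $K_2$ are finitely generated.
By Lemma \ref{lem:reduction}, it suffices to show that $\calN(X)$ is finitely generated.
Let $X_i$ be an irreducible summand.
We first observe that $\calN(X_i)$ is finitely generated.
If $X_i$ is closed, this is Lemma \ref{lem:reduction}(ii).
Otherwise, by Lemma \ref{lem:ends}, a braiding piece would force $K_i$ to contain $\Z^2$ and $E_i$ to have infinitely many ends.
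Lemma \ref{lem:small} excludes this, so Proposition \ref{prop:irreducible} applies.

Let $X_i^*$ be $X_i$ minus an open ball, and let $A_i$ be the kernel of $\Mod_\del(X_i^*)\to\Aut(E_i)$, with base point on the new boundary sphere.
Isotopy extension gives an exact sequence
\[
\pi_1(\Fr(X_i))\to\Mod_\del(X_i^*)\to\Mod_\del(X_i)\to1,
\]
in which a loop of frames acts on $E_i$ by the corresponding inner automorphism.
So $A_i$ surjects onto $\calN(X_i)$, and the kernel is the image of the group of loops of frames that map into the center of $E_i$.
That group is finitely generated, because $K_i$ and the center of $E_i$ are.
Hence $A_i$ is finitely generated.

Suppose both summands are irreducible.
Every diffeomorphism of $X$ preserves the isotopy class of the splitting sphere, since the standard generators of the mapping class group do \cite{Mc1}.
Thus $\Mod_\del(X_1^*)\times\Mod_\del(X_2^*)$ has finite index image in $\Mod_\del(X)$.
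An automorphism of $E_1*E_2$ that preserves both factors is inner only if it is trivial.
So the image of $A_1\times A_2$ is a finite index subgroup of $\calN(X)$, and we are done.

Otherwise, we may assume that $X_2=S^1\times S^2$, and then $X_1$ is irreducible since it has boundary.
The same generators preserve the isotopy class of a non-separating sphere.
Cutting along it gives $X_1^{**}$, the complement of two balls in $X_1$, and $\Mod_\del(X_1^{**})$ has finite index image in $\Mod_\del(X)$.
Put the base point on the first boundary sphere.
Each element of $\Mod_\del(X_1^{**})$ acts on $E=E_1*\langle t\rangle$ by an automorphism $\phi$ of $E_1$ and by $t\mapsto at$ for some $a\in E_1$.
By normal forms, this automorphism is inner only if $\phi$ and $a$ are both trivial.
Let $A$ be the subgroup where this holds.
Filling in the second ball maps $A$ onto $A_1$, since sliding that ball changes $a$ arbitrarily.
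The kernel consists of the slides of the second ball along loops of frames lying over $K_1$, so it is finitely generated.
Hence $A$ and $\calN(X)$ are finitely generated. \qed

\subsection{Proof of Corollary \ref{cor:C}}
In part (i), each $E_i$ is generated by the images of meridians, and these have fixed points.
By Lemma \ref{lem:small}, $K_i$ is finitely generated if and only if $E_i$ is finite.
Since $\pi_1(M_{L_i,d})$ has index $d$ in $E_i$, the assertion follows from Theorem \ref{thm:B}(ii).

In part (ii), the pieces of $X$ are three torus knot exteriors and the product $V$ of a four-holed sphere with a circle. The fiber $h$ of $V$ is the meridian of $L$.
The trefoil group modulo $h^2$ is the symmetric group $S_3$, in which $\langle h\rangle$ is its own centralizer.
So $m_T=1$ for the two tori that bound trefoil exteriors.
Next, $E$ surjects onto the group of the $(3,7)$ torus knot modulo $h^2$.
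The longitude of that knot has infinite order in this quotient, because the double branched cover is the aspherical Brieskorn sphere $\Sigma(2,3,7)$, in which the branch locus is a Seifert fiber.
Thus $E_V$ is infinite while $q(h)$ has order two, and $V$ is a braiding piece.
Theorem \ref{thm:B}(iii) applies. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

In this section, we construct the action and reduce the theorem to a statement about a subgroup $\calT$ of the mapping class group of the exterior.
We then bound $\calT$ in three stages: up to homotopy, up to pseudoisotopy, and up to isotopy.
We repeatedly use that the class of virtually polycyclic groups is closed under subgroups, quotients, and extensions.

\subsection{The action}
Let $G=\Z/3\Z$ act on $\CP^6$ by multiplying the first coordinate by cube roots of unity.
The fixed set consists of a hyperplane $B\cong\CP^5$ and a point, and its complement is $\C^6\setminus\{0\}$.
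Form $M$ by taking the equivariant connected sum with one free orbit of copies of $S^5\times S^7$ and $k-1$ free orbits of copies of $S^1\times S^{11}$.
Then $N$ is the interior of
\[
X=Z\#(S^5\times S^7),\qquad\text{where}\qquad Z=\big((S^{11}/G)\times[0,1]\big)\#(S^1\times S^{11})^{\#(k-1)}.
\]
Absorbing $S^5\times S^7$ into the first summand, we see that $N$ is a connected sum of $k$ non-simply-connected manifolds.
Here $K=1$ and $\pi_1(X)=E=(\Z/3\Z)*F_{k-1}$.
We regard the universal cover $\wt X$ as the exterior of the singular set in $\wt M$.

The universal cover $\wt Z$ is a tree of compact punctured $12$-spheres, so it is homotopy equivalent to a wedge of $11$-spheres.
The module $A=H_{11}(\wt Z)$ has a resolution
\[
0\to\Z[\text{pieces}]\to\Z[\text{boundary spheres of pieces}]\to A\to0.
\]
Both $E$-sets have finitely many orbits and finite stabilizers. Hence $H_0(E;A)$ and $H_1(E;A)$ are finitely generated.

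The space $\wt X$ is homotopy equivalent to $J\vee\wt Z$, where $J=\bigvee_{E}(S^5\vee S^7)$.
Let $\alpha\in\pi_5(X)$ and $\beta\in\pi_7(X)$ be the classes of the two spheres, based at a point of $\del X$.
By the Hilton--Milnor theorem, for $j\leq12$ the group $\pi_j(J)$ is a direct sum with one summand for each sphere, and one for the Whitehead product of each unordered pair of distinct spheres.
Since $E$ has no elements of order two, it permutes these summands freely.
So $\pi_j(J)$ is an $E$-module induced from the trivial subgroup. Moreover,
\begin{equation}\label{eq:homotopy}
\pi_j(X)=\pi_j(J)\quad(2\leq j\leq10),\qquad \pi_{11}(X)/\pi_{11}(J)\cong A,\qquad \pi_{12}(X)/\pi_{12}(J)\cong A/2A.
\end{equation}

Let $\calT\leq\Mod_\del(X)$ be the subgroup of classes that fix $\alpha$ and $\beta$ and have a lift to $\wt X$ fixing $\del\wt X$ pointwise.

\begin{lemma}\label{lem:D-reduction}
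If $\calT$ is virtually polycyclic, then so is $\K$.
\end{lemma}
\begin{proof}
The group of isotopy classes of diffeomorphisms of $B$ is virtually polycyclic.
This follows from Cerf's pseudoisotopy theorem and the surgery exact sequence (as in Section \ref{subsec:surgery}), since $\CP^5$ has only two homotopy classes of self-equivalences.
So it suffices to consider elements of $\K$ that restrict to the identity of $B$.
Both $\GL_6(\C)$ and the space of maps $B\to\C^*$ are connected.
By the uniqueness of invariant tubular neighborhoods, such an element is therefore represented by a diffeomorphism $f$ that is the identity on a tubular neighborhood of the fixed set.
The classes of the induced diffeomorphisms of $X$ form a subgroup $\mathcal L\leq\Mod_\del(X)$, and it suffices to show that $\mathcal L\cap\calT$ has finite index in $\mathcal L$.

Let $\wt f$ be the lift given by Lemma \ref{lem:lift}, where we take $E_1=F_{k-1}$.
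The fixed set of a subgroup $C\leq E$ of order three consists of one copy of $B$ and one point, and $\wt f$ preserves each of these.
So $\wt f$ acts on each of the two corresponding components of $\del\wt X$ by an element of $C$.
On a subgroup of $\mathcal L$ of index at most nine, $\wt f$ therefore fixes $\del\wt X$ pointwise.

For $j=5,7$, the map $\pi_j(\wt X)\to\pi_j(\wt M)$ is injective, as one sees by collapsing $\wt M$ onto each of its $S^5\times S^7$ summands.
Since $\wt f$ is isotopic to the identity of $\wt M$, it fixes $\alpha$ and $\beta$.
\end{proof}

\subsection{Homotopy classes}

\begin{lemma}\label{lem:D-homotopy}
The image of $\calT$ in the group of homotopy classes of self-equivalences of $X$ relative to $\del X$ is polycyclic.
\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be the union of $\del X$, the wedge $S^5\vee S^7$, and an arc joining them.
An element of $\calT$ is homotopic relative to $\del X$ to a map that is the identity on $Y$ and on the $1$-skeleton of $X$.
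The obstructions to deforming this map to the identity lie in the groups
\[
O_j=H^j(X,Y;\pi_j(X))\cong H^j(Z,\del Z;\pi_j(X))\cong H_{12-j}(Z;\pi_j(X)),
\]
with local coefficients. The first isomorphism comes from collapsing the wedge, and the second is Poincar\'e duality.
For $2\leq j\leq10$ the coefficients are induced and $\wt Z$ has no homology in degree $12-j$, so $O_j=0$.
By \eqref{eq:homotopy}, the group $O_{11}=H_1(E;\pi_{11}(X))$ embeds in $H_1(E;A)$, so it is finitely generated.

For $j=11,12$, a self-equivalence $f$ that is the identity on $Y$ and on the $(j-1)$-skeleton has a difference class $d_j(f)\in O_j$, and $d_j(fg)=g^*d_j(f)+d_j(g)$.
Here $g^*$ is the identity by Poincar\'e duality, since $g$ has degree one and acts trivially on $\pi_1(X)$.
Thus $d_j$ is additive.
If $d_{11}(f)=0$, then $f$ can be deformed to be the identity on the $11$-skeleton.
The homotopy classes relative to $\del X$ of such maps form a quotient $\mathcal F$ of $O_{12}=H_0(E;\pi_{12}(X))$, where an element of $\pi_{12}(X)$ acts by modifying the identity on a top cell.
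It remains to show that $\mathcal F$ is finitely generated.

Up to homotopy relative to $\del X$, we obtain $X$ from $Z^*\vee S^5\vee S^7$, where $Z^*$ is $Z$ minus a disk, by attaching a $12$-cell along $\zeta+[\alpha,\beta]$ with $\zeta\in\pi_{11}(Z^*)$.
An element $y\in\pi_8(X)$ defines a self-homotopy of the inclusion of this wedge that is stationary on $Z^*\vee S^5$.
Extending it over the top cell joins the identity to its modification by $\pm[\alpha,y]$ (see \cite{BB}).
So every product $[\alpha,y]$ is trivial in $\mathcal F$.

Up to the action of $E$, the Whitehead product summands of $\pi_{12}(J)$ are generated by
\[
[\alpha,\gamma\alpha]\circ\nu=\pm[\alpha,\gamma\alpha\circ\nu]\qquad\text{and}\qquad[\alpha,\gamma\beta]\circ\eta=[\alpha,\gamma\beta\circ\eta],\qquad\gamma\in E,
\]
where $\eta$ and $\nu$ are suspended Hopf maps. These are all trivial in $\mathcal F$.
By \eqref{eq:homotopy}, $\mathcal F$ is therefore generated by the finite groups $\pi_{12}(S^5)$ and $\pi_{12}(S^7)$ together with lifts of generators of $H_0(E;A/2A)$.
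\end{proof}

\subsection{Pseudoisotopies}
Let $\mathcal C(Z)$ be the group of pseudoisotopies of $Z$ relative to the boundary.
We use the following theorem of Hatcher--Wagoner \cite[Part I, Chs.~V--VI]{HWag}.
If $\dim Z=n\geq7$ and $3\leq i\leq n-3$, there is a homomorphism $\pi_0(\mathcal C(Z))\to\Wh_2(\pi_1(Z))$ such that every element of its kernel is represented by an \emph{eye} of indices $i$ and $i+1$.
This is a path of functions on $Z\times[0,1]$ in which one pair of critical points of these indices is born and later dies, and no other critical points occur.
The group $\Wh_2(\pi)$ is a quotient of $K_2(\Z[\pi])$.

\begin{lemma}\label{lem:D-pseudo}
The image of $\pi_0(\mathcal C(X))\to\Mod_\del(X)$ is virtually polycyclic.
\end{lemma}
\begin{proof}
Take the connected sum with $S^5\times S^7$ inside a disk $D$ that lies in a collar of $\del Z$.
A diffeomorphism $f$ of $Z$ that is the identity on this collar extends to a diffeomorphism $f^\#$ of $X$.
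Equivalently, $X$ is obtained from $Z$ by attaching a $5$-handle and a $7$-handle.
Their cocores have codimension at least three, so concordance implies isotopy for them, and $\pi_0(\mathcal C(Z))\to\pi_0(\mathcal C(X))$ is onto \cite{Hud,BLR}.

By Waldhausen's theorem on free products \cite{W2}, the group $K_2(\Z[E])$ is generated by the images of $K_2(\Z[G])$ and of finitely many copies of $K_2(\Z[\Z])$.
The former is finitely generated \cite{Kuk} and the latter is finite.
So $\Wh_2(E)$ is finitely generated.
It therefore suffices to show that only finitely many classes $f^\#$ arise, as $f$ ranges over the top maps of the pseudoisotopies of $Z$ given by eyes of indices $4$ and $5$.

\medskip\noindent\textbf{Step 1: Loops of framed spheres.}
Let $e$ be a framed embedded sphere in a manifold $Q$, and let $Q_e$ be the result of surgery on it.
A loop $\lambda$ of framed embeddings based at $e$ extends to an isotopy of $Q$, whose final map induces a class $\ps(\lambda)\in\Mod_\del(Q_e)$.
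The \emph{trace} of $\lambda$ is the element of $\pi_1(Q)$ swept out by a point of the sphere.

Let $j\in\{3,4\}$, and let $e:S^j\times D^{12-j}\to Z$ have image in $D$. Then
\begin{equation}\label{eq:loops}
\pi_1\big(\Emb(S^j\times D^{12-j},Z),e\big)\cong\pi_1(\Fr(Z)),
\end{equation}
and every loop is obtained by dragging $D$.
Indeed, since $2j+2<12$, general position and Smale--Hirsch theory identify the left side with the fundamental group of the space of maps $S^j\to\Fr(Z)$.
Evaluation at a point is injective on this group because $\pi_{j+1}(Z)=0=\pi_{j+1}(\SO(12))$, and dragging $D$ shows that it is surjective.

If $j=4$, then $Z_e\cong X$ (the framing is unique, since $\pi_4(\SO(8))=0$), and $\ps(\lambda)$ slides the summand $S^5\times S^7$ along the trace of $\lambda$.
Thus $\ps(\lambda)$ acts trivially on $\pi_5(X)\cong\Z[E]$ if and only if the trace is trivial.
By \eqref{eq:loops}, at most two classes of loops have trivial trace.

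\medskip\noindent\textbf{Step 2: Normalizing the eye.}
The mapping torus of the pseudoisotopy is a bundle of cobordisms over $S^1$, from $Z\times S^1$ to the mapping torus of $f$.
Merge the death of the eye with its birth across the base fiber, matching the orientations of the negative eigenspaces (see \cite[\S1.3]{Igu} for this operation).
Each fiber now has one $4$-handle and one $5$-handle, and we can arrange that in the base fiber they form a fixed standard cancelling pair over $D$.
The family of cores of the $4$-handle is orientable by construction.
So is that of the $5$-handle, because the incidence number is $\pm1$.
As the fibers are oriented, both families of handles can be trivialized over $S^1$.

The attaching maps of the $4$-handle form a loop of framed $3$-spheres in $Z$.
By \eqref{eq:loops} it is homotopic to a loop obtained by dragging $D$.
Near the base fiber, insert the family of handle structures that drags the standard pair along the inverse loop; this does not change the bundle.
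We can then deform the attaching maps of the $4$-handle to be constant.

The middle level is now constantly $Z'=Z\#(S^4\times S^8)$.
The $5$-handle is attached along a loop $\lambda$ based at the standard framed sphere $e=S^4\times\{\mathrm{pt}\}$.
With a suitable orientation of $S^1$, we have $f=\ps(\lambda)$ under the standard identification $Z'_e\cong Z$.
The trace of $\lambda$ fixes the generator $[e]$ of $\pi_4(Z')\cong\Z[E]$, so it is trivial.

\medskip\noindent\textbf{Step 3: Surgery in two orders.}
Let $e'$ be a fixed parallel copy of $e$.
By general position, we may assume that the loop $\lambda$ is disjoint from $e'$.
Extend $\lambda$ to an isotopy of $Z'$ that is stationary on $e'$.
Its final map induces a class $\phi$ in $\Mod_\del(Z'')$, where $Z''$ is the result of surgery on both $e$ and $e'$.

Perform the surgery on $e'$ first. Then $Z'_{e'}\cong Z$, and $\lambda$ becomes a loop of framed $4$-spheres in $Z$ with trivial trace.
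By Step 1, $\phi$ is one of at most two fixed classes, and it acts trivially on $\pi_5(Z'')$.

Now perform the surgery on $e$ first, and use this to identify $Z''$ with $Z_{e'}=X$.
The final map of our isotopy induces a diffeomorphism $f'$ of $Z'_e\cong Z$ that fixes $e'$ and is isotopic to $f$.
We may take $f$ to be the identity on the collar, which contains $e'$.
An isotopy from the identity to $f'f^{-1}$ then carries $e'$ around a loop $\lambda'$, and
\[
\phi=\ps(\lambda')\circ f^\#.
\]
Both $\phi$ and $f^\#$ act trivially on $\pi_5(X)$, so $\lambda'$ has trivial trace.
There are thus at most two possibilities for $\ps(\lambda')$, and at most four for $f^\#$.
\end{proof}

\subsection{Completing the proof}\label{subsec:surgery}
Consider the classes in $\Mod_\del(X)$ that are homotopic to the identity relative to $\del X$.
Modulo pseudoisotopy, they form a quotient of the simple structure group $\mathcal S_\del(X\times[0,1])$.
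Surgery theory \cite{Wall} gives an exact sequence of groups
\[
L^s_{14}(\Z[E])\to\mathcal S_\del(X\times[0,1])\to\big[(X\times[0,1])/\del,\ \mathrm{G/O}\big].
\]
The group on the right is finitely generated and abelian.
So is the group on the left.
Indeed, the surgery groups of $\Z/3\Z$ and $\Z$ are finitely generated \cite[\S13A]{Wall}, and reduced surgery groups are additive over free products without elements of order two, by Cappell's theorem \cite{Cap}.
Hence $\mathcal S_\del(X\times[0,1])$ is polycyclic.

Together with Lemmas \ref{lem:D-homotopy} and \ref{lem:D-pseudo}, this shows that $\calT$ is virtually polycyclic.
Theorem \ref{thm:D} now follows from Lemma \ref{lem:D-reduction}. \qed

\end{document}
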